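# A circulant proof of the log-majorization of eigenvalues by tropical roots

Claude

*Autonomous unpublished manuscript*

**Abstract.** Akian, Gaubert and Sharify proved that the moduli of the eigenvalues of a matrix polynomial are log-majorized, up to explicit constants, by the tropical roots of its coefficient norms. We give a short proof with the same hypotheses and constants, including their "master" bound. It computes the determinant of one block circulant matrix and then sums geometric series. It uses no Jensen formula, Parseval identity, Newton polygon duality or minimization. We also extend the theorem to Schatten norms with the natural exponent, and show that its universal constant is the best dimension-free one.

## 1. The theorem

Let $P(z)=\sum_{j=0}^d A_jz^j$ with $A_j\in\mathbb C^{n\times n}$, $\det A_0\ne0$ and $A_d\neq0$. Its *eigenvalues* $\zeta_1,\dots,\zeta_{nd}$ are the zeros of $\det P$, listed by nondecreasing modulus and padded with $\infty$ if $A_d$ is singular. Thus

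$$\det P(z)=\det A_0\prod_{i=1}^{nd}(1-z/\zeta_i).\tag{1}$$

Fix a norm $\|\cdot\|$ on $\mathbb C^{n\times n}$. The *tropical roots* $0<\alpha_1\le\dots\le\alpha_d$ are the break points of $t(y)=\max_j\|A_j\|y^j$, each repeated according to the jump in the exponent. Equivalently,

$$t(y)=\|A_0\|\prod_{\ell=1}^d\max(1,y/\alpha_\ell),\tag{2}$$

since both sides are continuous and piecewise monomial, agree near $0$, and have the same jumps in exponent. Put

$$\alpha_0=0,\qquad \alpha_{d+1}=\infty,\qquad \bar\alpha_i=\alpha_{\lceil i/n\rceil},\qquad c=\frac{|\det A_0|}{\|A_0\|^n}.$$

For a $q\times q$ matrix $X$, let $\nu(X)=\big(\frac1q\sum_{i,j}|X_{ij}|^2\big)^{1/2}$. The norm is assumed to satisfy one of two conditions.

- **(A1)** $|\det A|\le\|A\|^n$ for all $A$.
- **(A2)** There are $Q,Q'$ of determinant $1$ such that $\nu(QAQ')\le\|A\|$ for all $A$.

For real $m\ge0$ and $0\le\delta\le1$, define

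$$E(m)=\Big(1+\frac1m\Big)^m,\qquad s(m,\delta)=\frac{1+\delta+\sqrt{m^2(1-\delta)^2+4\delta}}{1-\delta},\qquad U(m,\delta)=E(m)\,s(m,\delta),$$

with $E(0)=1$ and $1/0=\infty$.

**Theorem 1** (Akian, Gaubert and Sharify [1]). *Let $p\in\{1,2\}$ and assume (A$p$). Let $K\in\{1,\dots,nd\}$ and $k=K/n$. Choose integers $a,b$ with $0\le a<k\le b\le d$, and put*

$$\sigma=(\alpha_a/\bar\alpha_K)^p,\qquad \tau=(\bar\alpha_K/\alpha_{b+1})^p.$$

*Then*

$$\frac{|\zeta_1\cdots\zeta_K|}{\bar\alpha_1\cdots\bar\alpha_K}\ \ge\ c\,C^{-n/p}\tag{3}$$

*for each of the following values of $C$.*

- **(a)** *Universal bound: $C=E(k)(k+1)$.*
- **(b)** *Fewnomial bound: $C$ is the number of nonzero coefficients $A_j$.*
- **(c)** *Master bound: $C=U(k-a,\sigma)$ or $C=U(b-k,\tau)$.*
- **(d)** *If $a+1=k=b$: $C=(1+\sqrt\tau)^2/(1-\sigma\tau)$.*

These are Theorems 4.4, 4.1, 4.5 and 4.6 of [1], respectively. In the notation of that paper, $L_k=C^{-1/p}$, $k^-=a$, $k^+=b+1$, $\delta_-^p=\sigma$ and $\delta_+^p=\tau$. Its Corollaries 4.8 and 4.9 are (c) for particular choices of $a$ and $b$.

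## 2. Previous work and what is new

For $n=1$, Hadamard [6] bounded the ratio in (3) below by $1/(k+1)$. Pólya improved this to (a) with $p=2$, as reported by Ostrowski [10]. His method is to apply Landau's inequality [7] at a well-chosen radius.

The matrix theorem and the bounds (b)–(d) are due to [1], and I know of no other proof of them. Related work bounds the eigenvalues of a single matrix by tropical eigenvalues [2], or locates those of $P$ under separation and conditioning hypotheses [9].

The contribution here is a simpler proof of Theorem 1.

| Task | Proof in [1] | Proof here |
|---|---|---|
| Compare eigenvalues with coefficients | Jensen's formula, a pointwise determinant bound, comparison of integral means, Parseval's identity | Bound one circulant determinant and take $N$th roots |
| Bring in the tropical roots | Newton polygon, Legendre–Fenchel duality, an array of weights | Rescale so that $\bar\alpha_K=t(1)=1$ |
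| Obtain the master bound | Split a three-part sum into two rational functions, analyse their signs, minimize with case distinctions | Factor $\delta$ and sum two geometric series |
| Cover all cases | Treat scalars, transfer to (A2), then transfer to (A1) | Treat all $n$, $K$ and $p$ together |

Theorem 2, on Schatten norms and optimality, also appears to be new. It is not needed for Theorem 1.

Several ideas are borrowed.

- The use of a free radius is Pólya's. The intermediate inequality (4) is the matrix Landau inequality of [1], which we prove in a different way. The radii chosen in Step 3 coincide with those found in [1] by minimization.
- The limit in Step 1 goes back to Lehmer [8] and is a discrete counterpart of Jensen's formula. See [4] for the general link between Mahler measures and determinants. For $n=1$, Step 1 amounts to the standard determinant bound for a resultant and may well be folklore.
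- The rescaling in Step 2 is the tropical scaling of Gaubert and Sharify [5]. Decay estimates like (6) occur in [1] and [11].

## 3. Proof of Theorem 1

The only matrix inequality we need is

$$|\det X|\le\nu(X)^q\qquad(X\in\mathbb C^{q\times q}).$$

This is the arithmetic–geometric mean inequality for the eigenvalues of $X^*X$. Write

$$w_j=\|A_j\|^p,\qquad D=\left(\frac{|\det A_0|}{|\zeta_1\cdots\zeta_K|}\right)^{p/n}.$$

### Step 1. One determinant

We show that

$$D\le\sum_{j=0}^d w_j\,x^{\,j-k}\qquad\text{for every }x>0.\tag{4}$$

Put $r=x^{1/p}$ and $M=\sum_jw_jx^j$. By continuity, we may assume that no $|\zeta_i|$ equals $r$.

For $N>d$, let $\Gamma$ be the $nN\times nN$ block circulant matrix with first block row

$$(A_0,\ rA_1,\ \dots,\ r^dA_d,\ 0,\ \dots,\ 0).$$

That is, $\Gamma=\sum_jS^j\otimes r^jA_j$, where $S$ is the $N\times N$ cyclic shift. The eigenvalues of $S$ are the $N$th roots of unity. Diagonalizing $S$ and then using (1) gives

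$$\det\Gamma=\prod_{\omega^N=1}\det P(r\omega)=(\det A_0)^N\prod_{i=1}^{nd}\big(1-(r/\zeta_i)^N\big).$$

On the other hand,

$$|\det\Gamma|\le M^{nN/p}.\tag{5}$$

For $p=1$, this holds because $|\det P(r\omega)|\le\|P(r\omega)\|^n\le M^n$. For $p=2$, multiply every block of $\Gamma$ by $Q$ on the left and $Q'$ on the right. The resulting matrix $\Gamma'$ has the same determinant, and $\nu(\Gamma')^2=\sum_j\nu(QA_jQ')^2r^{2j}\le M$.

Take $N$th roots in (5) and let $N\to\infty$. Since $|1-z^N|^{1/N}\to\max(1,|z|)$ when $|z|\ne1$, we get

$$M^{n/p}\ \ge\ |\det A_0|\prod_{i=1}^{nd}\max\Big(1,\frac r{|\zeta_i|}\Big)\ \ge\ \frac{|\det A_0|\,r^K}{|\zeta_1\cdots\zeta_K|}.$$

Raising this to the power $p/n$ gives (4).

### Step 2. The universal and fewnomial bounds

Replacing $P(z)$ by $\gamma P(\rho z)$, with $\gamma,\rho>0$, divides every $\zeta_i$ and every $\alpha_\ell$ by $\rho$. It changes neither side of (3). So we may assume that

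$$\bar\alpha_K=1\qquad\text{and}\qquad t(1)=1.$$

Then every $w_j$ is at most $1$. Also, the $n$th power of (2) at $y=1$ gives $\bar\alpha_1\cdots\bar\alpha_K=\|A_0\|^n$. Hence **(3) is equivalent to $D\le C$.**

Taking $x=1$ in (4) proves (b). Taking $x=k/(k+1)$ proves (a):

$$D\le\frac{x^{-k}}{1-x}=E(k)(k+1).$$

### Step 3. The master bound and its refinement

After the rescaling, (2) reads

$$t(y)=\prod_{\ell=1}^d\frac{\max(\alpha_\ell,y)}{\max(\alpha_\ell,1)}.$$

If $a>0$ and $y=\alpha_a\le1$, the first $a$ factors equal $y$ and the others are at most $1$. If $b<d$ and $y=\alpha_{b+1}\ge1$, the first $b$ factors are at most $y$ and the others equal $1$. Since $\|A_j\|\le t(y)/y^j$, it follows that

$$w_j\le\sigma^{a-j}\quad(j<a),\qquad\quad w_j\le\tau^{j-b}\quad(j>b).\tag{6}$$

From now on we use only (4), (6) and $w_j\le1$. We may assume that $C<\infty$. We may also assume that $\sigma,\tau>0$: if one of them is $0$, its half of (6) is vacuous, so we can replace it by $\varepsilon>0$ and let $\varepsilon\to0$ at the end.

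**Proof of (c).** Let $(m,\delta)$ be $(k-a,\sigma)$ or $(b-k,\tau)$, so that $0<\delta<1$. The number $s=s(m,\delta)$ exceeds $m+1$. By the quadratic formula, it satisfies

$$(s-1)^2-m^2=\delta\big((s+1)^2-m^2\big).$$

In terms of $u=(s-1+m)/2>m$ and $v=(s-1-m)/2>0$, this says

$$\delta=\frac u{u+1}\cdot\frac v{v+1},\qquad\text{where } 1+u+v=s.$$

Let $\theta=u/(u+1)$. In the first case take $x=\theta$ and $i=j-a$. In the second take $x=1/\theta$ and $i=b-j$. In both cases $x^{j-k}=\theta^{i-m}$, and (6) gives $w_j\le\delta^{-i}$ for $i<0$. So (4) yields

$$D\le\theta^{-m}\Big(\sum_{i\ge0}\theta^i+\sum_{i\ge1}(\delta/\theta)^i\Big)=\Big(1+\frac1u\Big)^m(1+u+v)\le E(m)\,s=U(m,\delta).$$

**Proof of (d).** Take $x=\sigma+(1-\sigma\tau)/(\tau+\sqrt\tau)$. Then $x>\sigma$ and $1-\tau x=(1-\sigma\tau)/(1+\sqrt\tau)>0$. Summing (4) separately over $j\le k-1$ and $j\ge k$ gives

$$D\le\sum_{i\ge0}\sigma^ix^{-i-1}+\sum_{i\ge0}\tau^ix^i=\frac1{x-\sigma}+\frac1{1-\tau x}=\frac{(1+\sqrt\tau)^2}{1-\sigma\tau}.$$

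This completes the proof of Theorem 1. ∎

## 4. Complements

Nothing in this section is used above.

### Schatten norms and optimality

The normalized Schatten $p$-norm is $\|A\|=(\frac1n\operatorname{tr}|A|^p)^{1/p}$, where $|A|=(A^*A)^{1/2}$. For $p=1,2$ it satisfies (A$p$). For $1<p<2$, the results of [1] give the exponent $n$ in (3), or the exponent $n/2$ with an additional dimension-dependent loss. The circulant gives the exponent $n/p$.

**Theorem 2.** *Let $1\le p\le2$ be real, and use the normalized Schatten $p$-norm.*

1. *All conclusions of Theorem 1 hold with this value of $p$.*
2. *Fix a rational $k>0$. If one constant $C$ makes (3) true with $K=nk$ for all $n$ with $nk\in\mathbb Z$ and all $P$ of degree at least $k$, then $C\ge E(k)(k+1)$.*

*Proof.* (1) Condition (A$p$) and the restriction $p\in\{1,2\}$ were used only to prove (5). Bhatia and Kittaneh [3] proved that a block matrix $X=(X_{ij})$ satisfies $\operatorname{tr}|X|^p\le\sum_{i,j}\operatorname{tr}|X_{ij}|^p$ for $1\le p\le2$. Together with the arithmetic–geometric mean inequality, this gives

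$$|\det\Gamma|^{p/(nN)}\le\frac1{nN}\operatorname{tr}|\Gamma|^p\le M,$$

which is (5).

(2) Put $\theta=k/(k+1)$ and $h=\lceil k\rceil$, and fix an integer $J\ge1$. Define

$$\mu_j=(1-\theta)\theta^j\quad(0\le j<J),\qquad \mu_J=\theta^J(1-k/h),\qquad \mu_{J+h}=\theta^Jk/h,$$

and $\mu_j=0$ otherwise. This is the geometric distribution of mean $k$ with its tail moved to two points. The move preserves the tail's mass $\theta^J$ and its conditional mean $J+k$. Hence $\sum\mu_j=1$ and $\sum j\mu_j=k$.

The $\mu_j$ are rational, so we can choose $n$ with every $n\mu_j$ an integer. For $\varepsilon>0$, let $P$ be diagonal, with $n\mu_0$ entries equal to $1$ and, for each $j\ge1$, with $n\mu_j$ entries equal to $z^j+\varepsilon$. Then

$$w_0=\mu_0+(1-\mu_0)\varepsilon^p,\qquad w_j=\mu_j\quad(j\ge1).$$

The polynomial $\det P$ is monic of degree $K=nk$, so $|\zeta_1\cdots\zeta_K|=|\det A_0|$. Thus (3) implies $C\ge\alpha_1^{pk}/w_0$.

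Let $B=\theta^{-h}/(1-\theta)>1$. For $J\le j\le J+h$ we have $\mu_j\le\theta^J\le\mu_0\theta^jB$. Therefore $w_j\le w_0(\theta B^{1/J})^j$ for all $j$, and

$$\alpha_1^p=\min_{j\ge1}(w_0/w_j)^{1/j}\ge\theta^{-1}B^{-1/J}.$$

So $C\ge\theta^{-k}B^{-k/J}/w_0$. Letting $\varepsilon\to0$ and then $J\to\infty$ gives $C\ge\theta^{-k}/(1-\theta)=E(k)(k+1)$. ∎

In particular, under either (A1) or (A2), the constant in (a) cannot be replaced by a smaller one depending only on $k$. We make no claim of optimality for fixed $n$.

### The reverse inequality

Theorem 6.1 of [1] is a conditional upper bound, which we include for completeness. We keep the column expansion used there. Vieta's formula replaces its appeal to Ostrowski's theorem and to the tropical roots of $\det P$.

Let $\eta_i$ be the largest Euclidean length of the $i$th column of a matrix of norm $1$, and put $\eta=\eta_1\cdots\eta_n$.

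**Theorem 3** ([1]). *Let $k\in\{1,\dots,d\}$ satisfy $\delta:=\alpha_k/\alpha_{k+1}<1$. Let $T$ be the number of tuples in $\{0,\dots,d\}^n$ with sum $nk$. If*

$$c':=\frac{|\det A_k|}{\|A_k\|^n}-(T-1)\eta\delta>0,$$

*then*

$$\frac{|\zeta_1\cdots\zeta_{nk}|}{(\alpha_1\cdots\alpha_k)^n}\le\frac c{c'}\binom{nd}{nk}.$$

*Proof.* Rescale as in Step 2 with $K=nk$, so that every $\|A_j\|\le1$. Since $t(y)=y^k$ on the interval $[1,\alpha_{k+1})$, we have $\|A_k\|=1$. Inequality (6) holds for any norm, and with $b=k$ it gives $\|A_j\|\le\delta$ for $j>k$.

Expand $\det P$ by multilinearity in the columns. Its coefficient $f_K$ of $z^K$ is $\det A_k$ plus $T-1$ other determinants. Each of these has a column from some $A_j$ with $j>k$, so Hadamard's determinant inequality bounds its modulus by $\eta\delta$. Comparing with the coefficient of $z^K$ in (1),

$$c'\le|f_K|\le\binom{nd}{K}\frac{|\det A_0|}{|\zeta_1\cdots\zeta_K|}.$$

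Finally, $|\det A_0|=c\|A_0\|^n=c\,(\alpha_1\cdots\alpha_k)^n$. ∎
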